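\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\DY}{\Delta Y}
\newcommand{\as}{\alpha_s}
\newcommand{\Rhq}{R_{\rm hq}}

\title{Origin and limits of natural stability\\ in BFKL heavy-hadron production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the natural stability of the high-energy resummation under scale variations, so far a numerical observation, and we show where it fails. We take the NLL/NLO dihadron cross section with all parton channels, at leading order in $\as$ and to all orders in $\as\DY$, $\as\ln(Q/m)$ and $\as\ln(\mu/Q)$. For its Mellin moments, under an explicit condition on the proton, we prove an ordering between hadron species. Hadrons seeded by heavy quarks share one scale dependence, whatever their fragmentation Ansatz. It drops from quadratic to cubic at a calculable transverse momentum, and above that point it is strictly weaker than for any gluon-rich hadron. A weaker result holds for general acceptances and parton densities. Heavy flavor alone is not sufficient: color-octet gluon fragmentation into quarkonium is a counterexample.
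\end{abstract}

\section{Hors d'{\oe}uvre}

Next-to-leading logarithmic (NLL) BFKL predictions~\cite{BFKL,NLL} for pairs of light hadrons~\cite{IP,dihadron} depend strongly on the renormalization and factorization scales. A much weaker dependence was found for $\Lambda_c$ baryons~\cite{Lc} and for vector quarkonia~\cite{Jpsi}. From numerical scans of this \emph{natural stability}, Ref.~\cite{source} drew two conclusions. The first is that the effect is caused by a gluon fragmentation function (FF) that does not decrease with the scale at $z\simeq1/2$, and so offsets the running coupling. The second is that it occurs for every heavy-flavored hadron and every FF Ansatz. A formal proof was left open. Later studies extended the numerical evidence to more species~\cite{later}. The most recent one known to us describes the origin of the effect as still under investigation~\cite{HC}.

We treat the problem analytically, in the limit of small coupling with all large logarithms kept to all orders. Theorem~\ref{th:tangent} gives the residual scale dependence of Mellin moments in closed form, for arbitrary parton distribution functions (PDFs) and FFs. Theorem~\ref{th:order} proves that heavy-quark fragmentation stabilizes these moments independently of the Ansatz, and it bounds the instability of a second class of hadrons from below. That class contains a standard channel of non-relativistic QCD (NRQCD), so both conclusions above need to be amended. Theorem~\ref{th:cuts} extends part of the result to cross sections with cuts.

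Some ingredients are known from other contexts. In fixed-order heavy-quark production, a PDF that grows from threshold compensates the falling coupling~\cite{ACOT}. Heavy-hadron spectra are controlled by a few moments of the FF~\cite{CN}. The renormalization-group analysis of residual scale dependence is standard~\cite{PMS}.

\section{Scale dependence from curvature}

We tag two hadrons of the same species, with transverse momenta $k_{1,2}$ and rapidities $y_{1,2}$. We set $Q^2=k_1k_2$, $\DY=y_1-y_2$ and $x_{1,2}=k_{1,2}e^{\pm y_{1,2}}/\sqrt s$. The scales are $\mu_R=\mu_F=\mu=C_\mu Q$ with $C_\mu\ge1$, and $L=\ln(\mu^2/Q^2)$. The azimuth-integrated cross section (Eq.~(8) of~\cite{Lc}, Eq.~(5) of~\cite{Jpsi}) can be written as
\begin{align}
\frac{d\sigma}{dy_1dy_2\,d\ln k_1\,d\ln k_2}&=\frac{x_1x_2}{Q^2}\int d\nu\,\Big(\frac{k_1}{k_2}\Big)^{2i\nu}e^{\DY\omega(\nu)}\big[\Phi_1(\nu)\Phi_2(-\nu)+X(\nu)\big],\label{xs}\\
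\omega(\nu)&=\bar\alpha_s(\mu)\,\chi(\nu)\Big[1+\frac{\beta_0\as(\mu)}{4\pi}L\Big]+\bar\alpha_s^2(\mu)\,\chi_1(\nu).\label{omega}
\end{align}
Here $\bar\alpha_s=3\as/\pi$, $\beta_0=11-2n_f/3$ and $\chi(\nu)=2\psi(1)-2\,{\rm Re}\,\psi(\frac12+i\nu)$, so that $\chi(0)=4\ln2$. The function $\chi_1$ is scale independent. The running-coupling term $X$ is of relative order $\as^2\DY$ and has no explicit $L$. At leading (LO) and next-to-leading order (NLO), the impact factors are
\begin{align}
\Phi_i^{\rm LO}(\nu)&=\as(\mu)\int_{x_i}^1dz\,z^{-2i\nu}\sum_aC_a\,f_a(x_i/z,\mu)\,D_a(z,\mu),\label{LO}\\
\Phi_i&=\Phi_i^{\rm LO}-L\,\frac{d\Phi_i^{\rm LO}}{dL}+\as^2(\mu)\,\hat\Phi_i,\label{NLO}
\end{align}
with $C_g=C_A=3$ and $C_q=C_F=4/3$. The derivative in~\eqref{NLO} is taken with one-loop kernels. This term is fixed by the counterterms in Eqs.~(30) and~(32) of~\cite{IP}. The remainder $\hat\Phi_i$ is a convolution of PDFs and FFs with coefficient functions that are free of $L$ and at most linear in $\ln(k_i^2/Q^2)$. We will not need its explicit form. As in~\cite{HC}, NLL/NLO$^+$ means that $\Phi_1\Phi_2$ is kept unexpanded, while NLL/NLO drops the product of the two corrections.

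Let the PDFs and FFs be non-negative at a scale $\mu_0$, above which $n_f$ is fixed. For a heavy hadron, $\mu_0$ is of the order of the quark mass $m$. The three large logarithms are measured by
\begin{equation}
\ell_Q=\frac{\as(\mu_0)}{\as(Q)},\qquad w=1-\frac{\as(\mu)}{\as(Q)},\qquad E=4\ln2\;\bar\alpha_s(Q)\,\DY .
\end{equation}
\emph{All our results refer to the limit $\as(Q)\to0$ at fixed $\ell_Q>1$, $w$, $E$ and fixed inputs at $\mu_0$.} We also write $\ell=\as(\mu_0)/\as(\mu)=\ell_Q/(1-w)$, which is linear in $\ln\mu$ at one loop. A prime denotes $d/d\ell$. For orientation, with $\as(Q)=0.18$ and $n_f=5$, the range $1\le C_\mu\le30$ of~\cite{source} corresponds to $0\le w\lesssim3/7$.

As for the Drell--Yan process, we take moments in $\tau=x_1x_2=Q^2e^{\DY}/s$ at fixed $Q$ and $\DY$:
\begin{equation}
\sigma_N(\mu)=\int_0^1d\tau\,\tau^{N-2}\,Q^2\frac{d\sigma}{d\DY\,d\ln Q^2},\qquad R=\frac{\sigma_N(\mu)}{\sigma_N(Q)} .
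\end{equation}
We write $f_a(j)=\int_0^1dx\,x^{j-1}f_a(x)$, and likewise for $D_a$. We assume that $N>1$, and that these moments converge near $j=N$ and $j=M\equiv N+1$, respectively. Finally, we define
\begin{equation}
V(\ell)=\frac1\ell\sum_aC_af_a(N)D_a(M),\qquad
\rho[U]=\frac{U(\ell)-(\ell-\ell_Q)\,U'(\ell)}{U(\ell_Q)},\label{V}
\end{equation}
where $f_a$ and $D_a$ evolve at one loop. The numerator of $\rho[U]$ is the tangent to $U$ at $\ell$, continued back to the natural scale.

\begin{theorem}\label{th:tangent}
For any PDFs and FFs with $V(\ell_Q)>0$,
\begin{equation}
R^{\rm NLL/NLO^+}=e^{-Ew^2}\rho[V]^2+O(\as),\qquad
R^{\rm NLL/NLO}=e^{-Ew^2}\rho[V^2]+O(\as).\label{master}
\end{equation}
\end{theorem}

\begin{proof}
With $\eta=\ln(k_1/k_2)$, the measure in~\eqref{xs} becomes $\frac12\,d\DY\,d\ln Q^2\,d\ln x_1\,d\eta$. The range $\tau<x_1<1$ does not depend on $\eta$. With LO impact factors, the $\eta$ integral gives $\pi\delta(\nu)$ and the $x_1$ integral is a Mellin convolution. Since $\int dx_i\,x_i^{N-1}\Phi_i^{\rm LO}(0)=\as(\mu_0)V$, we obtain
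\[
\sigma_N=\frac\pi2\,\as^2(\mu_0)\,e^{\DY\omega(0)}\,V^2 .
\]
Up to $O(\as)$, one has $L\,d/dL=(\ell-\ell_Q)\,d/d\ell$ and $\beta_0\as(\mu)L/4\pi=w$. The second term of~\eqref{NLO} therefore replaces each factor $V$ by $V-(\ell-\ell_Q)V'$, and~\eqref{omega} gives $\DY\omega(0)=E(1-w)(1+w)$.

The remaining contributions are $\hat\Phi_i$, $X$, $\chi_1$, two-loop evolution and threshold matching. Each carries a relative factor $\as$ or $\as^2\DY=O(\as)$, with no explicit $L$. Their powers of $\eta$ produce at most two derivatives of $\delta(\nu)$, which act on moments that are analytic at $\nu=0$. They are thus $O(\as)$. Dividing by the value at $w=0$ gives~\eqref{master}.
\end{proof}

From now on $R$ denotes the limit, at NLL/NLO$^+$ unless stated otherwise. Differentiating the numerator of $\rho$ gives
\begin{equation}
1-\rho[U]=\frac1{U(\ell_Q)}\int_{\ell_Q}^{\ell}d\lambda\,(\lambda-\ell_Q)\,U''(\lambda),\label{curv}
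\end{equation}
so that $R=1-w^2\,[E+\ell^2V''/V]_{\ell_Q}+O(w^3)$. The slope of the LO impact factor cancels for every hadron. What matters is its curvature, which must be negative in order to offset the ladder term $E$. A falling power is convex, and gives
\begin{equation}
\rho[\ell^{-p}]=T_p(w)\equiv(1-w)^p(1+pw)=1-\tfrac12p(p+1)w^2+O(w^3).\label{T}
\end{equation}
For $p>0$ and $0<w<1$, $T_p$ is smaller than one and decreases with $p$.

\section{Natural stability from flavor thresholds}

\subsection{Three evolution modes}

Let $b=\beta_0/2$, and let a dot denote $b\,\ell\,d/d\ell$. The subscript $\Sigma$ denotes the sum over the $2n_f$ quarks and antiquarks. The moments obey
\begin{equation}
\begin{aligned}
\dot f_q&=\gamma_{qq}f_q+\gamma_{qg}f_g, & \dot f_g&=\gamma_{gg}f_g+\gamma_{gq}f_\Sigma &&(j=N),\\
\dot D_q&=\gamma_{qq}D_q+\gamma_{gq}D_g, & \dot D_g&=\gamma_{gg}D_g+\gamma_{qg}D_\Sigma &&(j=M).
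\end{aligned}
\end{equation}
With $S_1(j)=\psi(j+1)-\psi(1)$, the anomalous dimensions are
\begin{align*}
\gamma_{qq}&=C_F\Big[\frac32+\frac1{j(j+1)}-2S_1\Big], &
\gamma_{qg}&=\frac{j^2+j+2}{2j(j+1)(j+2)},\\
\gamma_{gg}&=2C_A\Big[\frac1{j(j-1)}+\frac1{(j+1)(j+2)}-S_1\Big]+b, &
\gamma_{gq}&=C_F\frac{j^2+j+2}{j(j^2-1)} .
\end{align*}
The singlet eigenvalues are $\gamma_\pm=\gamma_{gg}+h_\pm$, where
\[
h_\pm=d\pm\sqrt{d^2+2n_f\gamma_{qg}\gamma_{gq}},\qquad d=\tfrac12(\gamma_{qq}-\gamma_{gg}).
\]
The eigenvectors have $f_\Sigma/f_g=u_\pm\equiv h_\pm(N)/\gamma_{gq}(N)$ and $D_\Sigma/D_g=r_\pm\equiv h_\pm(M)/\gamma_{qg}(M)$. Note that $u_+,r_+>0$ and $u_-,r_-<0$.

We introduce the gluon excess of the hadron and its flavor correlation with the proton,
\begin{equation}
G=r_+D_g-D_\Sigma,\qquad F=\sum_qf_qD_q-\frac{f_\Sigma D_\Sigma}{2n_f}.
\end{equation}
They satisfy $\dot G=\gamma_-(M)G$ and $\dot F=[\gamma_{qq}(N)+\gamma_{qq}(M)]F$, so their signs do not depend on the scale. We call a hadron \emph{gluon-rich} if $G\ge0$ and $F\ge0$. We call it \emph{gluon-poor} if $G\le0$ and $F\le0$, not both zero. Two special cases matter most.
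\begin{itemize}
\item A hadron is \emph{quark-seeded} if, at $\mu_0$, it is produced only by quark flavors that are absent from the proton. Then $G=-D_\Sigma$ and $F=-f_\Sigma D_\Sigma/2n_f$ at $\mu_0$, so it is gluon-poor. Moreover $V(1)=0$.
\item A hadron is \emph{gluon-seeded} if only $D_g$ is nonzero at $\mu_0$. Then $G>0$ and $F=0$, so it is gluon-rich.
\end{itemize}

With $\xi_\pm=C_Fr_\pm/(2n_fC_A)$, Eq.~\eqref{V} is identical to
\begin{equation}
\ell\,V=\frac{C_A}{r_+-r_-}\Big[(D_\Sigma-r_-D_g)(f_g+\xi_+f_\Sigma)+G\,(f_g+\xi_-f_\Sigma)\Big]+C_FF .\label{split}
\end{equation}
Decompose $(f_g,f_\Sigma)=f_+(1,u_+)+f_-(1,u_-)$, where $f_+>0$ by positivity. Then
\begin{equation}
f_g+\xi_\pm f_\Sigma=f_+(1+\xi_\pm u_+)(1+v_\pm),\qquad
v_\pm=\frac{f_-}{f_+}\,\frac{1+\xi_\pm u_-}{1+\xi_\pm u_+}\;\propto\;\ell^{-\delta},
\end{equation}
with $b\,\delta=\gamma_+(N)-\gamma_-(N)$.

We need $1+\xi_-u_+>0$, which holds for all $N\ge3/2$. To see this, put $t=\gamma_{gq}(M)/\gamma_{gq}(N)<1$. From $h_+h_-=-2n_f\gamma_{qg}\gamma_{gq}$ we get
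\[
-\xi_-u_+=\frac{C_F}{C_A}\,\frac{t\,h_+(N)}{h_+(M)},\qquad
t\,h_+(N)=t\,d(N)+\sqrt{t^2d(N)^2+2n_f\,t\,\gamma_{qg}(N)\,\gamma_{gq}(M)}\,.
\]
The function $d(j)$ increases, because the splitting functions obey $P_{gg}(z)>P_{qq}(z)$ for $z<1$. Also $2d(5/2)\simeq0.27+n_f/3>0$. Hence $t\,d(N)\le d(M)$. Since $\gamma_{qg}/\gamma_{gq}\propto(j-1)/(j+2)$ increases, we have $t\,\gamma_{qg}(N)\le\gamma_{qg}(M)$. Thus $t\,h_+(N)\le h_+(M)$, and $-\xi_-u_+\le4/9$.

The three terms of~\eqref{split} now read $V=V_0+V_1+V_2$, with
\begin{equation}
\begin{aligned}
V_0&=B_0\,\ell^{-p_0}(1+v_+), & p_0&=1-[\gamma_+(N)+\gamma_+(M)]/b,\\
V_1&=B_1\,\ell^{-p_1}(1+v_-), & p_1&=1-[\gamma_+(N)+\gamma_-(M)]/b,\\
V_2&=B_2\,\ell^{-p_2}, & p_2&=1-[\gamma_{qq}(N)+\gamma_{qq}(M)]/b.
\end{aligned}\label{modes}
\end{equation}
Here $p_1,p_2>p_0$. The hadron enters only through the constants $B_i$. One has $B_0>0$, while $B_1$ has the sign of $G$ and $B_2$ has the sign of $F$.

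Our hypothesis concerns only $N$ and the proton. We require that, at $\mu_0$,
\begin{equation}
|v_\pm|<1,\qquad e_+<\min(p_0,\,p_2-p_0),\qquad e_++e_-<p_1-p_0,\tag{H}\label{H}
\end{equation}
where
\[
e_\pm=\frac{\delta\,|v_\pm|}{1-|v_\pm|}+\frac{\delta^2|v_\pm|}{(1-|v_\pm|)^2}\,\bigg|_{\mu_0}.
\]
Whenever $p_0>0$, this holds on an interval of $f_\Sigma/f_g$ around $u_+$. For $n_f=5$, one has $p_0>0$ for all $N\ge8/5$.

For $N=2$ the hypothesis can be checked from momentum fractions alone. With $n_f=5$ one has $b=23/6$, $\gamma_+(2)=0$, $u_+=15/16$, $\delta=62/69$ and $\gamma_\pm(3)=(-389\pm\sqrt{26671})/90$. This gives
\begin{equation}
p_0=1.654,\quad p_1=2.601,\quad p_2=2.188,\quad \xi_+=1.280,\quad\xi_-=-0.103 .\label{N2}
\end{equation}
Using $f_g+f_\Sigma=1$, we find $v_+=0.246\,(f_\Sigma-\frac{15}{31})$ and $v_-=-2.365\,(f_\Sigma-\frac{15}{31})$. If $0.40\le f_g\le0.63$, then $|v_+|<0.029$ and $|v_-|<0.275$, so $e_+<0.052$ and $e_-<0.77$. \emph{Thus~\eqref{H} holds at $N=2$ whenever gluons carry between $40\%$ and $63\%$ of the proton momentum, whatever the shape of the PDFs.}

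\subsection{Ordering of hadron species}

\begin{theorem}\label{th:order}
Let $N\ge3/2$ and assume~\eqref{H}. Put $R_0=e^{-Ew^2}\rho[V_0]^2$, which does not depend on the hadron. The following holds for all $0<w<1$ and $E\ge0$.
\begin{enumerate}
\item[(i)] For every $\ell_Q>1$, a gluon-rich hadron has $R\le R_0\le e^{-Ew^2}\,T_{p_0-e_+}(w)^2<1$.
\item[(ii)] For every $\ell_Q>1$, a gluon-poor hadron has $R>R_0$. All quark-seeded hadrons have the same ratio $R=\Rhq$, whatever their input FF.
\item[(iii)] $\Rhq\to\infty$ as $\ell_Q\to1$, and $\Rhq-R_0\to0$ as $\ell_Q\to\infty$. There is a largest value $\ell_Q=\ell_\star(w,E)$ at which $\Rhq=1$. For all $\ell_Q\ge\ell_\star$ and every gluon-rich hadron,
\[
0\le1-\Rhq<1-R .
\]
\item[(iv)] Fix $E$ and $w_{\max}<1$. There are constants $K_1,K_2>0$ such that, for all $w\le w_{\max}$ and at $\ell_Q=\ell_\star(w,E)$,
\[
\sup_{0\le\tilde w\le w}|\Rhq(\tilde w)-1|\le K_1w^3,
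\]
whereas every gluon-rich hadron has $1-R(w)\ge K_2w^2$.
\end{enumerate}
\end{theorem}

The proof rests on a comparison of tangents.

\begin{lemma}
Let $U$ and $H$ be positive and smooth on $[\ell_Q,\ell]$, with $U'(\ell)\le0$. Let $H$ be non-increasing and log-convex. With $\kappa=-(\ell-\ell_Q)H'(\ell)/H(\ell)\ge0$,
\[
0<\rho[HU]\le(1+\kappa)\,e^{-\kappa}\,\rho[U]\le\rho[U].
\]
\end{lemma}

\begin{proof}
Put $a=-(\ell-\ell_Q)U'(\ell)/U(\ell)\ge0$, so that $\rho[U]=(1+a)\,U(\ell)/U(\ell_Q)>0$. Convexity of $\ln H$ gives $H(\ell)/H(\ell_Q)\le e^{-\kappa}$. Hence
\[
0<\frac{\rho[HU]}{\rho[U]}=\frac{H(\ell)}{H(\ell_Q)}\,\frac{1+a+\kappa}{1+a}\le(1+\kappa)\,e^{-\kappa}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
From $\ell v_\pm'=-\delta v_\pm$ we have
\[
\ell\,[\ln(1+v_\pm)]'=-\frac{\delta v_\pm}{1+v_\pm},\qquad
\ell^2[\ln(1+v_\pm)]''=\frac{\delta v_\pm}{1+v_\pm}+\frac{\delta^2v_\pm}{(1+v_\pm)^2}.
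\]
Since $|v_\pm|$ decreases, both expressions are bounded in modulus by $e_\pm$ for all $\ell\ge1$. For $i=1,2$, let $H_i$ be the ratio $V_i/V_0$ with the constants $B$ removed. By~\eqref{H} there is an $\epsilon>0$ such that
\begin{equation}
\ell\,(\ln H_i)'\le-\epsilon,\qquad\ell^2(\ln H_i)''\ge\epsilon .\label{margin}
\end{equation}
In the same way, $V_0$ decreases, and $\ell^{p_0-e_+}V_0$ is non-increasing and log-convex.

Write $\rho_i=\rho[V_i]$, which does not depend on $B_i$. Apply the Lemma first with $U=V_0$ and then with $U=\ell^{-(p_0-e_+)}$. This yields
\begin{equation}
0<\rho_{1,2}<\rho_0\le T_{p_0-e_+}(w)<1 .\label{chain}
\end{equation}
The numerator of $\rho$ is linear in its argument. Also $V(\ell_Q)>0$, because $f_g$ and $D_g$ are positive above $\mu_0$. Therefore
\begin{equation}
\rho[V]=\rho_0-\sum_{i=1,2}\frac{V_i(\ell_Q)}{V(\ell_Q)}\,(\rho_0-\rho_i).\label{lever}
\end{equation}

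(i) If $B_1,B_2\ge0$, then~\eqref{lever} is a convex combination of $\rho_0,\rho_1,\rho_2$. So $0<\rho[V]\le\rho_0$, and~\eqref{chain} gives the claim.

(ii) If $B_1,B_2\le0$ and they are not both zero, then~\eqref{lever} gives $\rho[V]>\rho_0$. For a quark-seeded hadron, all three $B_i$ are proportional to the single number $D_\Sigma(M,\mu_0)$, which cancels in $\rho[V]$.

(iii) We first show that there are constants $c_1,c_2>0$ such that, for all $\ell_Q\ge1$ and $w\le w_{\max}$,
\begin{equation}
c_1w^2\le\rho_0-\rho_i\le c_2w^2,\qquad c_1w^2\le e^{Ew^2/2}-\rho_0\le c_2w^2 .\label{unif}
\end{equation}
For the upper bounds, use $\rho_0-\rho_i\le1-\rho_i$ and~\eqref{curv}: each of the three modes decreases in modulus and has bounded $\ell^2V_i''/V_i$. The first lower bound follows from the Lemma, since $\kappa\ge\epsilon w$ by~\eqref{margin} and $\rho_0\ge V_0(\ell)/V_0(\ell_Q)\ge(1-w)^{p_0+e_+}$. The second follows from~\eqref{chain} and~\eqref{T}.

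For a quark-seeded hadron, put $\Pi=(|V_1|+|V_2|)/V$ at $\ell_Q$. By $V(1)=0$ and~\eqref{margin}, the ratio $(|V_1|+|V_2|)/V_0$ decreases from $1$ to $0$ as $\ell_Q$ runs from $1$ to $\infty$. Hence $\Pi$ decreases continuously from $+\infty$ to $0$. Equations~\eqref{lever} and~\eqref{unif} give
\[
c_1w^2\,\Pi\le\rho[V]-\rho_0\le c_2w^2\,\Pi,
\]
which proves both limits. It also shows that $\Rhq>1$ when $\Pi>c_2/c_1$, and $\Rhq<1$ when $\Pi<c_1/c_2$. So $\Rhq=1$ has solutions, and all of them lie in a compact set $I\subset(1,\infty)$ that is independent of $w\le w_{\max}$. Beyond the largest solution, $R_0<\Rhq<1$. Together with (i), this proves (iii).

(iv) The function $\Rhq(\tilde w)-1$ is smooth for $\ell_Q\in I$ and $0\le\tilde w\le w_{\max}$. At $\ell_Q=\ell_\star$ it has a double zero at $\tilde w=0$, by~\eqref{curv}, and another zero at $\tilde w=w$. The Hermite interpolation remainder gives
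\[
|\Rhq(\tilde w)-1|\le\tfrac16\,\tilde w^2(w-\tilde w)\sup|\partial_w^3\Rhq|\le\tfrac2{81}\,w^3\sup|\partial_w^3\Rhq| .
\]
The supremum is taken over $I\times[0,w_{\max}]$ and is finite. The bound for gluon-rich hadrons follows from (i) and~\eqref{T}.
\end{proof}

The bound (i) also holds at NLL/NLO, because $\rho[V^2]\le\rho[V]^2$.

If the proton has $f_\Sigma/f_g=u_+$, the stable point is unique and explicit. In that case $\rho_i=T_{p_i}$, and $\Rhq=1$ is equivalent to
\begin{equation}
\sum_{i=1,2}\frac{|B_i|}{B_0}\,\ell_\star^{-(p_i-p_0)}\Big[e^{Ew^2/2}-T_{p_i}(w)\Big]=e^{Ew^2/2}-T_{p_0}(w),\label{star}
\end{equation}
whose left side strictly decreases with $\ell_\star$.

\subsection{Data-driven and NRQCD inputs}

Both heavy hadrons of~\cite{source} are quark-seeded in our limit, provided the proton has no intrinsic heavy flavor. The {\tt KKSS19} $\Lambda_c$ set starts from vanishing gluon and light-quark FFs~\cite{KKSS}. For a color-singlet $J/\psi$, the heavy-quark input is of order $\as^2$ and the gluon input is of order $\as^3$~\cite{CS}. Fixed ratios between the various thresholds change $R$ only at $O(\as)$. Part (ii) thus explains why two such different inputs behave alike. A small intrinsic component leaves $F<0$, so it preserves $R>R_0$.

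The $^3S_1^{[8]}$ channel of NRQCD is different. Its leading input is $D_g\propto\as\,\delta(1-z)$~\cite{CO}, so it is gluon-seeded and falls under (i). Take $N=2$, $n_f=5$ and any proton with $0.40\le f_g\le0.63$. Then $p_0-e_+>1.6$, and
\begin{equation}
R(w=3/7)\le T_{1.6}(3/7)^2<0.48\qquad\text{for every $\ell_Q$ and $E$.}
\end{equation}
A quarkonium produced in this way has exactly the same $R$ as a light hadron with a pure gluon input at the same scale. Natural stability is therefore not a property of every heavy-flavor Ansatz.

The same example shows that a rising gluon FF at $z=1/2$ is not sufficient. The octet FF at that point starts from zero with slope proportional to $P_{gg}(1/2)>0$. It therefore rises over an interval of scales, and (i) applies inside that interval too.

Table~\ref{tab} evaluates our closed formulas at $N=2$, $n_f=5$ and $f_\Sigma/f_g=15/16$. From~\eqref{split}, $(B_1,B_2)/B_0$ equals $(-0.411,-0.589)$ for a quark seed and $(5.11,0)$ for a gluon seed. The absence of the heavy quark from the proton ($B_2$) thus matters about as much as the deficit of the gluon FF ($B_1$). For $E=1$, Eq.~\eqref{star} gives $\ell_\star\simeq2.0$ as $w\to0$ and $\ell_\star\simeq1.5$ at $w=3/7$. These are typical values of $\as(m)/\as(Q)$ for charm and bottom at $Q$ between $10$ and $30$~GeV.

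\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & $w=1/7$ & $w=2/7$ & $w=3/7$\\
\hline
quark seed, $\Rhq$ & 1.07 & 1.13 & 1.00\\
upper bound for gluon-rich hadrons, $R_0$ & 0.90 & 0.66 & 0.38\\
gluon seed & 0.84 & 0.52 & 0.24\\
\hline
\end{tabular}
\caption{The limiting ratio $R$ from Eqs.~\eqref{master}, \eqref{N2} and~\eqref{lever}, at $E=1$ and $\ell_Q=3/2\simeq\ell_\star(3/7,1)$. For $\as(Q)=0.18$ the columns correspond to $C_\mu\simeq2$, $6$ and $30$.}
\label{tab}
\end{table}

\subsection{Cross sections with cuts}

The zero at threshold is a pointwise property of~\eqref{LO}, so part of the result survives without moments and without~\eqref{H}. We integrate~\eqref{xs} against a smooth non-negative acceptance, with compact support in $(x_1,x_2,k_1/Q,k_2/Q)\in(0,1)^2\times(0,\infty)^2$. Here $Q$ is a reference scale of the bin. Let $S(\ell,E)$ be the resulting leading-logarithmic cross section, with ladder $e^{E\chi(\nu)/\chi(0)}$, in units of $\as^2(\mu_0)/Q^2$.

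The integral over $\ln(k_1/k_2)$ now decays rapidly in $\nu$. The variation of $\DY$ and $\ln k_i$ across the bin is bounded, and affects $E$ and $\ell$ only at $O(\as)$. The counting in the proof of Theorem~\ref{th:tangent} then shows that the NLL/NLO cross section tends to $[1-(\ell-\ell_Q)\partial_\ell]\,S(\ell,E')$, evaluated at $E'=E(1-w^2)$. Its scale ratio is
\begin{equation}
R=1-w^2\Big[\frac{\ell^2S''}{2S}+\frac{E\,\partial_ES}{S}\Big]_{\ell_Q}+O(w^3).\label{binned}
\end{equation}
The second term in the bracket is absent if the scale is varied only in the impact factors.

\begin{theorem}\label{th:cuts}
Take a quark-seeded hadron, any non-negative PDFs, and an acceptance for which $S>0$ at all $\ell>1$ and $E\ge0$. Then $S$ has a maximum at a finite scale above $\mu_0$, and the $w^2$ term of~\eqref{binned} vanishes at some $\ell_Q>1$. The latter holds for every $E$ if the scale is varied only in the impact factors. If it is varied in the ladder as well, it holds for $E$ below some $E_{\max}>0$.
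\end{theorem}

\begin{proof}
Every product $f_aD_a$ vanishes at $\mu_0$, so $S(1,E)=0$. Next,
\[
\int dx_i\,x_i\,|\Phi_i^{\rm LO}(\nu)|\le\as(\mu_0)\,V\big|_{N=2}\le{\rm const}\times\frac{\as(\mu_0)}{\ell},
\]
because $\gamma_+(2)=0$ and $\gamma_+(3)<0$. Since the $x_i$ are bounded away from zero and $\chi(\nu)\le\chi(0)$, this gives $S\le{\rm const}/\ell^2$. So $S$ is positive and vanishes at both ends of $(1,\infty)$, and it has an interior maximum.

A bounded convex function on a half-line cannot increase, and a non-negative concave one cannot decrease. Hence $S''$ takes both signs, and it has a zero. Finally, choose two points at which $S''(\ell,0)$ has opposite signs. By continuity, the full bracket in~\eqref{binned} keeps these signs for small $E$, and it vanishes between the two points.
\end{proof}

\section{Toward finite coupling}

We have traced natural stability to a zero of the LO impact factor at the heavy-quark threshold. There the proton contains no parton that can fragment into the tagged hadron. The two subleading evolution modes then have negative weights, and they cancel the scale dependence of the leading mode and of the BFKL ladder. For the moments, this mechanism does not depend on the shape of the heavy-quark FF. It overshoots near threshold, fades at very large transverse momentum, and is absent for gluon-seeded quarkonia.

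Three limitations remain. First, we have not bounded the $O(\as)$ remainder of~\eqref{master} at LHC values of the coupling, where it may be sizable. Table~\ref{tab} is therefore not a collider prediction. Second, the ordering of species is proved for moments under~\eqref{H}; with cuts we have only Theorem~\ref{th:cuts}. Third, we have addressed scale variations and not the size of the NLL correction itself. At $\ell_\star$ each mode still varies at order $w^2$, and only their combination is flat. A narrow scale band at that point does not by itself show that missing higher orders are small. Varying the scale separately in the three modes of~\eqref{modes} would give an estimate that does not rely on this cancellation.

\begin{thebibliography}{99}
\bibitem{BFKL} V.~S.~Fadin, E.~A.~Kuraev, L.~N.~Lipatov, Phys. Lett. B 60 (1975) 50; I.~I.~Balitsky, L.~N.~Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
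\bibitem{NLL} V.~S.~Fadin, L.~N.~Lipatov, Phys. Lett. B 429 (1998) 127; M.~Ciafaloni, G.~Camici, Phys. Lett. B 430 (1998) 349.
\bibitem{IP} D.~Yu.~Ivanov, A.~Papa, arXiv:1205.6068.
\bibitem{dihadron} F.~G.~Celiberto, D.~Yu.~Ivanov, B.~Murdaca, A.~Papa, arXiv:1701.05077.
\bibitem{Lc} F.~G.~Celiberto, M.~Fucilla, D.~Yu.~Ivanov, A.~Papa, arXiv:2105.06432.
\bibitem{Jpsi} F.~G.~Celiberto, M.~Fucilla, arXiv:2202.12227.
\bibitem{source} F.~G.~Celiberto, \emph{Stabilizing BFKL via heavy-flavor and NRQCD fragmentation}, arXiv:2211.11780.
\bibitem{later} F.~G.~Celiberto, arXiv:2604.01871; arXiv:2604.13769; arXiv:2606.20063.
\bibitem{HC} F.~G.~Celiberto, F.~Lonigro, arXiv:2610.26373.
\bibitem{ACOT} M.~A.~G.~Aivazis, J.~C.~Collins, F.~I.~Olness, W.-K.~Tung, arXiv:hep-ph/9312319; F.~I.~Olness, R.~J.~Scalise, W.-K.~Tung, arXiv:hep-ph/9712494.
\bibitem{CN} M.~Cacciari, P.~Nason, Phys. Rev. Lett. 89 (2002) 122003.
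\bibitem{PMS} P.~M.~Stevenson, Phys. Rev. D 23 (1981) 2916.
\bibitem{KKSS} B.~A.~Kniehl, G.~Kramer, I.~Schienbein, H.~Spiesberger, Phys. Rev. D 101 (2020) 114021, arXiv:2004.04213.
\bibitem{CS} E.~Braaten, K.~Cheung, T.~C.~Yuan, Phys. Rev. D 48 (1993) 4230; E.~Braaten, T.~C.~Yuan, Phys. Rev. Lett. 71 (1993) 1673.
\bibitem{CO} E.~Braaten, S.~Fleming, Phys. Rev. Lett. 74 (1995) 3327.
\end{thebibliography}

\end{document}
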